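# A short proof that the Feigin–Odesskii characteristic variety is a quotient of $E^g$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu, Kanda and Smith proved that the characteristic variety $X_{n/k}\subseteq\mathbb P^{n-1}$ of the elliptic algebra $Q_{n,k}(E,\tau)$ is the quotient of $E^g$ by a product of symmetric groups. We give a short direct proof from Abel's theorem. A point of the quotient is a list of divisors on $E$. Translating these divisors apart and adding them loses no information locally, and this operation is a linear projection of $X_{n/k}$.

## 1. The theorem

Let $E=\mathbb C/\Lambda$, where $\Lambda=\mathbb Z+\mathbb Z\eta$ and $\operatorname{Im}\eta>0$. We write $(x)$ for the divisor of a point $x\in E$. Given coprime integers $n>k\ge1$, write
$$
\frac nk=[n_1,\dots,n_g]=n_1-\cfrac1{n_2-\cfrac1{\ddots-\cfrac1{n_g}}},\qquad n_i\ge2 .
$$
Let $z_1,\dots,z_g\colon E^g\to E$ be the coordinates, put $z_0=z_{g+1}=0$, and set
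$$
u_j=z_j-z_{j-1}\qquad(1\le j\le g+1).
$$
The map $u=(u_1,\dots,u_{g+1})$ identifies $E^g$ with the subvariety of $E^{g+1}$ where the coordinates sum to zero. So the symmetric group $\Sigma_{g+1}$ acts on $E^g$. The transposition $s_i=(i,i+1)$ replaces $z_i$ by $z_{i-1}+z_{i+1}-z_i$ and fixes the other $z_j$. Put
$$
\Sigma=\Sigma_{n/k}=\langle s_i : n_i=2\rangle .
$$
Cut $\{1,\dots,g+1\}$ between $i$ and $i+1$ whenever $n_i\ge3$, and call the resulting intervals *blocks*. Then $\Sigma$ is the group of all permutations that preserve each block.

Let $\mathfrak d_i$ be any effective divisor of degree $n_i-2$ on $E$, and let
$$
D=\sum_{j=1}^{g+1}u_j^*(0)+\sum_{i=1}^g z_i^*\mathfrak d_i. \tag{1}
$$
These are exactly the *balanced standard divisors* of type $(n_1,\dots,n_g)$ in [CKS1]. The choice $\mathfrak d_i=(n_i-2)(0)$ gives the divisor $D_{n/k}$. The *characteristic variety* $X_{n/k}$ is the image of $E^g$ under the map given by $|D_{n/k}|$.

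**Theorem** ([CKS1, Theorems 1.2 and 4.15]). *The linear system $|D|$ is base-point free and has dimension $n-1$. The associated morphism $\Phi$ factors as*
$$
E^g\xrightarrow{\ \phi\ }E^g/\Sigma\xrightarrow{\ \iota\ }\mathbb P^{n-1},
$$
*where $\phi$ is the quotient map and $\iota$ is a closed immersion. In particular, $X_{n/k}\cong E^g/\Sigma_{n/k}$.*

### Previous work

Feigin and Odesskii [FO, §3.3] introduced $X_{n/k}$ and stated that $\Phi$ is an embedding when all $n_i\ge3$. The theorem is due to Chirvasitu, Kanda and Smith [CKS1], and theirs is the only proof I know. The later papers [CKS2, CKS3] quote it. The abstract variety $E^g/\Sigma$ is also studied in [AL].

The proof in [CKS1] separates points and tangent vectors by two inductions on $g$ (Lemmas 4.17 and 4.18 there). These inductions rest on:

- three constructions of special members of $|D|$ (Proposition 4.2, Lemmas 4.3 and 4.4);
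- an equivariant structure on $\mathcal O(D)$ and its descent to the quotient (§§4.2–4.3);
- an equivariant description of the restriction of $\mathcal O(D)$ to a slice $z_i=\text{const}$ (Lemma 4.12);
- the lifting of sections from such a slice, using ampleness and Kodaira vanishing (Proposition 3.3, Corollary 3.4, Lemma 4.14).

### What is new

The new contribution is the proof. It replaces the inductions and the supporting results just listed by one observation. If $w_1,\dots,w_{g+1}\in E$ are constant on each block, then
$$
\psi\colon z\longmapsto (u_1-w_1)+\dots+(u_{g+1}-w_{g+1})
$$
maps $E^g$ to a complete linear system $\mathbb P^g$ on $E$, and **$\psi$ is a linear projection of $\Phi$**. For general $w$, the points coming from different blocks lie in disjoint parts of $E$. Locally, therefore, $\psi$ forgets only the order within each block.

When all $n_i=2$, $\psi$ is the classical quotient map $E^g\to\mathbb P^g$. When $g=1$ and $n=3$, it is the projection of a plane cubic from one of its points.

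Two elementary ingredients are shared with [CKS1] and are reproved here. The linear equivalence in Step 1 is a case of their Proposition 4.1, and Step 3 is the argument of their Lemma 4.16. Moving theta factors by translations that cancel is the device used in Lefschetz's embedding theorem. Theta products like the one in Step 1 appear in [O, Appendix C].

## 2. Textbook facts

**(A) Abel's theorem** [S, III.3 and VI.3]. Two divisors on $E$ are linearly equivalent if and only if they have the same degree and the same sum. Let $\vartheta$ be the Weierstrass sigma function. It is odd and entire, and its zeros are the points of $\Lambda$, all simple. The function $\prod_r\vartheta(x-\alpha_r)/\vartheta(x-\beta_r)$ is $\Lambda$-periodic whenever $\sum_r(\alpha_r-\beta_r)=0$ in $\mathbb C$.

**(B) Symmetric powers** [ACGH, IV.2 and VII.2]. For $m\ge2$, let $S^mE=E^m/\Sigma_m$ be the variety of effective divisors of degree $m$. The fibres of the sum map $S^mE\to E$ are the complete linear systems, each a $\mathbb P^{m-1}$. The divisor $\{\xi: 0\in\xi\}$ on $S^mE$ restricts to a hyperplane on each fibre, and pulls back to $\sum_j\mathrm{pr}_j^*(0)$ on $E^m$.

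**(C) Closed immersions** [H, Corollary 14.10]. A morphism of complex projective varieties is a closed immersion if it is injective on points and on Zariski tangent spaces. Both conditions can be checked in the classical topology.

## 3. Proof of the embedding

In this section $\Phi$ takes values in $\mathbb P(H^0(E^g,\mathcal O(D))^*)$. The dimension of this space plays no role in the argument and is computed in §4.

Fix two points $a,b\in E^g$, possibly equal. Let $Z\subset E$ be the finite set of values taken at $a$ and $b$ by all the $z_i$ and $u_j$. Choose $q\in E\setminus Z$. By (A), for each $i$ with $n_i\ge3$ there is a point $p_i$ with $\mathfrak d_i\sim(n_i-3)(q)+(p_i)$. Only the class of $D$ matters, so we may assume that $\mathfrak d_i=(n_i-3)(q)+(p_i)$.

### Step 1. Move the divisor

Let $w=(w_1,\dots,w_{g+1})\in E^{g+1}$ be constant on each block. Define effective divisors
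$$
H=\sum_{j=1}^{g+1}u_j^*(w_j),\qquad
F=\sum_{i:\,n_i\ge3}z_i^*\Big((n_i-3)(q)+(p_i+w_{i+1}-w_i)\Big).
$$
We claim that $D\sim H+F$. Lift the $p_i$ and $w_j$ to $\mathbb C$, keeping $w$ constant on blocks, and consider the following meromorphic function on $\mathbb C^g$:
$$
\prod_{j=1}^{g+1}\frac{\vartheta(z_j-z_{j-1}-w_j)}{\vartheta(z_j-z_{j-1})}\ \prod_{i:\,n_i\ge3}\frac{\vartheta(z_i-p_i-w_{i+1}+w_i)}{\vartheta(z_i-p_i)} .
$$
View it as a function of one variable $z_i$. In the factors involving $z_i$, the zero is displaced from the pole by $w_i$, by $-w_{i+1}$, and by $w_{i+1}-w_i$. If $n_i=2$, the third factor is absent, but then $w_i=w_{i+1}$. In both cases the displacements sum to zero. By (A) the function descends to $E^g$, and its divisor is $H+F-D$. This proves the claim.

Now choose $w$ so that

1. $p_i+w_{i+1}-w_i\notin Z$ whenever $n_i\ge3$;
2. the translates $Z-w_j$ and $Z-w_{j'}$ are disjoint whenever $j$ and $j'$ lie in different blocks.

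Each condition forbids finitely many values of a difference $w_j-w_{j'}$ with $j,j'$ in different blocks. So we can choose $w$ one block at a time, avoiding finitely many points each time. By condition 1 and the choice of $q$, neither $a$ nor $b$ lies on $F$.

### Step 2. Project

Define the morphism
$$
\psi\colon E^g\to S^{g+1}E,\qquad \psi(z)=\sum_{j=1}^{g+1}\big(u_j(z)-w_j\big).
$$
The points of the divisor $\psi(z)$ sum to $-\sum_jw_j$, which does not depend on $z$. By (B), $\psi$ maps into a single fibre $\mathbb P^g$, and $\psi^*\mathcal O(1)\cong\mathcal O(H)$. Thus $\psi=[f_0:\dots:f_g]$ for sections $f_r$ of $\mathcal O(H)$ with no common zero.

Let $h$ be a section of $\mathcal O(F)$ with divisor $F$. By Step 1, $hf_0,\dots,hf_g$ are sections of $\mathcal O(D)$. They have no common zero outside $F$, so $a$ is not a base point. Since $a$ was arbitrary, $|D|$ is base-point free.

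The sections $hf_r$ are linear forms on the target of $\Phi$. They define a linear projection $\pi$, regular at each point of $\Phi(E^g\setminus F)$, such that
$$
\psi=\pi\circ\Phi\quad\text{on }E^g\setminus F. \tag{2}
$$

### Step 3. Factor through the quotient

Suppose $n_i=2$, so that $\mathfrak d_i=0$. Given $c\in E^g$, let $C\cong E$ be the curve through $c$ on which only $z_i$ varies. Apart from $u_i$ and $u_{i+1}$, every map contributing to (1) is constant on $C$. Hence
$$
\mathcal O(D)|_C\cong\mathcal O_E\big((c_{i-1})+(c_{i+1})\big).
$$
So $\Phi|_C$ factors through the double cover $C\to\mathbb P^1$ defined by this sheaf. By (A), the divisor $(c_i)+(c_{i-1}+c_{i+1}-c_i)$ is a fibre of that cover. Therefore $\Phi(s_ic)=\Phi(c)$. These $s_i$ generate $\Sigma$, so $\Phi=\iota\circ\phi$ for a morphism $\iota$.

### Step 4. Recover the blocks

By condition 2, $Z$ has an open neighbourhood $U\subseteq E$, in the classical topology, such that $U-w_j$ and $U-w_{j'}$ are disjoint whenever $j,j'$ lie in different blocks. Put
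$$
V=\prod_{j=1}^{g+1}(U-w_j)\subseteq E^{g+1},\qquad \Omega=u^{-1}(U^{g+1})\subseteq E^g .
$$
The set $\Omega$ is open and $\Sigma$-stable, and it contains $a$ and $b$.

A permutation in $\Sigma$ preserves $V$. Any other permutation sends some index to a different block, so it maps $V$ to a set disjoint from $V$. Hence $V/\Sigma$ is an open subspace of $S^{g+1}E$.

The map $u-w\colon\Omega\to V$ is a closed embedding, and it is $\Sigma$-equivariant because $w$ is constant on blocks. It remains a closed embedding after taking quotients. Indeed, an invariant holomorphic function near an orbit in $\Omega$ extends to a neighbourhood of that orbit in $V$, and averaging over $\Sigma$ makes the extension invariant. So $\psi$ induces an embedding
$$
\bar\psi\colon\ \Omega/\Sigma\hookrightarrow V/\Sigma\subseteq S^{g+1}E .
$$

By (2), $\bar\psi=\pi\circ\iota$ near $\phi(a)$ and $\phi(b)$. Consequently $\iota(\phi(a))=\iota(\phi(b))$ forces $\phi(a)=\phi(b)$, and $d\iota$ is injective at $\phi(a)$. Since $a$ and $b$ were arbitrary, $\iota$ is a closed immersion by (C). $\qquad\blacksquare$

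## 4. The dimension of the ambient space

It remains to check that $h^0(\mathcal O(D))=n$. We use the standard count of theta functions [M, §3]. If the Hermitian form of a line bundle on a complex torus is positive definite, then $h^0$ is the square root of the determinant of the imaginary part of that form on the lattice.

The divisor $(0)$ on $E$ has Hermitian form $|x|^2/\operatorname{Im}\eta$. By (1), the form of $D$ is $z^{\mathsf T}M\bar z/\operatorname{Im}\eta$, where
$$
z^{\mathsf T}M\bar z=\sum_{j=1}^{g+1}|z_j-z_{j-1}|^2+\sum_{i=1}^g(n_i-2)|z_i|^2 .
$$
This is positive definite. The matrix $M$ is tridiagonal, with diagonal entries $n_1,\dots,n_g$ and adjacent entries $-1$. In the basis $\eta e_1,\dots,\eta e_g,e_1,\dots,e_g$ of $\Lambda^g$, the imaginary part of the form has matrix $\left(\begin{smallmatrix}0&M\\-M&0\end{smallmatrix}\right)$. Hence $h^0(\mathcal O(D))=\det M$.

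For $0\le i<g$, let $k_i>0$ be the principal minor of $M$ on the indices $i+1,\dots,g$. Put $k_g=1$ and $k_{g+1}=0$. Expansion along the first row gives
$$
k_{i-1}=n_ik_i-k_{i+1}\qquad(1\le i\le g).
$$
So consecutive $k_i$ are coprime and $k_0/k_1=[n_1,\dots,n_g]=n/k$. Therefore $\det M=k_0=n$, which completes the proof of the theorem. $\qquad\blacksquare$

**Remark.** Corollary 4.19 of [CKS1] adds that a certain translation $\sigma$ of $E^g$ descends to $X_{n/k}$. This follows from the theorem as it does there. Let $l_0=0$ and $l_1=1$, and for $2\le i\le g+1$ let $l_i$ be the principal minor of $M$ on $1,\dots,i-1$. The $l_i$ satisfy the same recurrence as the $k_i$, and $l_{g+1}=n$. For $\tau\in E$, the map $\sigma$ is translation by the point $t$ with $t_i=(k_i+l_i-n)\tau$. This formula gives $t_0=t_{g+1}=0$, and $2t_i=t_{i-1}+t_{i+1}$ whenever $n_i=2$. Thus $\Sigma$ fixes $t$, so $\sigma$ commutes with $\Sigma$ and descends to $E^g/\Sigma\cong X_{n/k}$.
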